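\documentclass[11pt]{article}
\usepackage[top=27mm,bottom=27mm,left=22mm,right=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Dense cancellative and union-free hypergraphs,\\ and a disproof of a conjecture of F\"uredi}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $C_t(n,r)$ and $U_t(n,r)$ be the largest sizes of a $t$-cancellative and of a $t$-union-free $r$-graph on $n$ vertices. Liu, Shangguan and Zhang determined $C_{2(t-1)}(n,r)$ asymptotically when $t$ divides $r$. For $t=2$ and odd $r$, F\"uredi conjectured in 2012 that $C_2(n,2k-1)=o(n^k)$. We disprove this conjecture for every $k\ge3$ by showing that
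\[
C_2(n,2k-1)=\Theta(n^k).
\]
The only remaining case, $k=2$, is equivalent to the $(7,4)$-problem. We also prove that $C_{2(t-1)}(n,r)=\Theta(n^{\lceil r/t\rceil})$ for all $t\ge2$ and $r\ge16t^2$, with no divisibility assumption, and that $U_3(n,2k-1)=\Theta(n^k)$ for all $k\ge6$.

The main tool is a way to use Behrend's convexity argument at the cost of only a constant factor. It combines random balls at many scales with Chebyshev polynomials.
\end{abstract}

\section{Introduction}

\noindent In a degenerate Tur\'an problem for $r$-uniform hypergraphs ($r$-graphs), knowing the exponent of the extremal function need not give its order of magnitude. The standard example is the $(6,3)$-theorem of Ruzsa and Szemer\'edi \cite{RS}, in which the answer is both $n^{2-o(1)}$ and $o(n^2)$. The lower bound there comes from Behrend's construction \cite{Behrend}, and the subpolynomial loss cannot be removed. This paper concerns a problem for which the same behavior was conjectured. We show that the loss can be removed.

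An $r$-graph $\HH$ is
\begin{itemize}
\item {\it $t$-cancellative} if it has no $t+2$ distinct edges $A_1,\dots,A_t,B,C$ with $B\triangle C\subseteq A_1\cup\dots\cup A_t$;
\item {\it $t$-union-free} if distinct families of at most $t$ edges have distinct unions.
\end{itemize}
We write $C_t(n,r)$ and $U_t(n,r)$ for the largest number of edges in such $r$-graphs on $n$ vertices.

\subsection{Cancellative $r$-graphs}

\noindent The case $t=2$ was first considered by K\"orner and Sinaimeri \cite{KS}, and general $t$ by F\"uredi \cite{Furedi}. Shangguan and Tamo \cite{ST} proved that
\begin{equation}\label{eq:upper}
C_{2(t-1)}(n,r)=O(n^{\lceil r/t\rceil}),
\end{equation}
and that this is the right order when $t$ divides $r$. In that case Liu, Shangguan and Zhang \cite{LSZ,LSZ-canc} found the leading constant: for $t,k\ge2$,
\[
C_{2(t-1)}(n,tk)=(1+o(1))\binom nk\Big/\binom{tk-1}{k-1}.
\]

Adding one new vertex to all edges shows that $C_s(n+1,r+1)\ge C_s(n,r)$. Hence, among the uniformities with $\lceil r/t\rceil=k$, the hardest one for a matching lower bound in \eqref{eq:upper} is $r=t(k-1)+1$. For $t=2$ it is known \cite{Furedi,ST} that
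\[
n^{k-o(1)}<C_2(n,2k-1)=O(n^k).
\]
F\"uredi \cite{Furedi} conjectured that $C_2(n,2k-1)=o(n^k)$; see also the concluding remarks of \cite{LSZ}. He showed that $C_2(n,3)$ has the same order as the extremal function of the $(7,4)$-problem of Brown, Erd\H os and S\'os. Our first result says that the conjecture fails for every larger $k$.

\begin{theorem}\label{thm:two}
For every $k\ge3$ we have $C_2(n,2k-1)=\Theta(n^k)$. Consequently, $C_2(n,r)=\Theta(n^{\lceil r/2\rceil})$ for all $r\ge4$.
\end{theorem}

For general $t$ and $r=t(k-1)+1$, the general lower bound of \cite{ST} is $\Omega(n^{k-1+2/(2t-1)})$. We show that \eqref{eq:upper} is tight in every residue class once $r$ is large.

\begin{theorem}\label{thm:general}
For all $t\ge2$ and $r\ge16t^2$ we have $C_{2(t-1)}(n,r)=\Theta(n^{\lceil r/t\rceil})$.
\end{theorem}

\subsection{Union-free $r$-graphs}

\noindent In a $(t+1)$-union-free hypergraph no edge is covered by $t$ others. The theorem of Frankl and F\"uredi \cite{FF} on cover-free families therefore gives $U_{t+1}(n,r)=O(n^{\lceil r/t\rceil})$. Liu, Shangguan and Zhang determined $U_{t+1}(n,r)$ asymptotically, first when $t$ divides $r$ \cite{LSZ}, and later for most parameters \cite{LSZ-uf}. One of the infinite families left open in \cite{LSZ-uf} is $U_3(n,2k-1)$. Every $3$-union-free hypergraph is $2$-cancellative, so F\"uredi's conjecture predicted $o(n^k)$ here as well.

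\begin{theorem}\label{thm:uf}
For every $k\ge6$ we have $U_3(n,2k-1)=\Theta(n^k)$.
\end{theorem}

\paragraph{Overview of the proofs.} Only the lower bounds need proof. As in \cite{Furedi}, our edges are words of a code. The main configuration to avoid consists of two words $B,C$ with $k-1$ common entries, and two words obtained by exchanging some of their other entries. In a linear code it produces a three-term progression $h+\delta,h,h-\delta$. The endpoints come from $B$ and $C$, and both of the other words give the midpoint $h$.

Choose random centers in $\mathbb R^d$, and label each point by the centers near it. If the two endpoints have the same label, then by convexity the midpoint is unusually close to these centers. Such points are rare and can be discarded. This use of atypical midpoints is due to Alon, Moitra and Sudakov \cite{AMS}. Random balls are a standard device in metric embeddings; see \cite{CCGGP}.

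Keeping a single label would lose more than a constant factor. Instead we keep all labels, and record them in a parity check of the code. The new step is a bilinear test of very small dimension, in which the midpoint tells the labels of the two endpoints apart. With this test, a bounded number of colors suffices to destroy the remaining configurations. The dimension is small because of the Chebyshev approximation of the AND function, as in Nisan and Szegedy \cite{NS}. Shifting a vector so that an inner product moves to a different interval goes back to the induced matchings of Fischer et al.\ \cite{FLNRRS}.

\paragraph{Organization.} Section~\ref{sec:lemmas} states three lemmas, which are proved in Section~\ref{sec:proofs}. The three theorems are proved in Sections~\ref{sec:two}, \ref{sec:general} and~\ref{sec:uf}. Section~\ref{sec:end} lists what remains open.

\section{Definitions and lemmas}\label{sec:lemmas}

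\noindent We write $|v|$ for the Euclidean norm of a vector. Floors and remainders of vectors are taken coordinatewise. Asymptotic notation refers to $d\to\infty$, with $r,t,k,q,K,\gamma,\eta$ fixed.

\begin{definition}
Let $q\ge2$ be an integer and $0<\gamma<1$. Two vectors $y,y'\in\{0,\dots,q^J-1\}^d$ are {\rm separated} if for some $j\in[J]$,
\begin{equation}\label{eq:sep}
\lfloor y/q^j\rfloor=\lfloor y'/q^j\rfloor\qquad\text{and}\qquad |y-y'|^2\ge\gamma dq^{2j}.
\end{equation}
\end{definition}

The first lemma is the bilinear test mentioned above.

\begin{lemma}\label{lem:mid}
Fix $q,\gamma$ and a positive integer $K$. Let $q^J\le d^K$, $Y=\{0,\dots,q^J-1\}^d$ and $H=\{0,\dots,d^K\}^d$. For every probability distribution on $H\times Y$ there are a set $S\subseteq H\times Y$ of probability $1-o(1)$, an integer $D=d^{o(1)}$, and maps
\[
\phi:H\times Y\to\mathbb R^D,\qquad \psi:H\to\{0,1\}^D
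\]
with the following property. If $y,y'$ are separated, $\delta=y-y'$, and $(h+\delta,y)$, $(h-\delta,y')$, $(h,y')$ all lie in $S$, then
\[
0.45\le\bigl|\ip{\phi(h+\delta,y)-\phi(h-\delta,y'),\,\psi(h)}\bigr|\le0.55 .
\]
\end{lemma}

We use it through a lemma on arrays. Let $G,M_1,M_2$ be abelian groups and $M=M_1\times M_2$. A {\it row} is a pair $x=(a,m)\in G\times M$, where $m=(m_1,m_2)$. A {\it column} is an element $z\in G$, and a {\it cell} is a pair $(x,z)$. Given maps $\tau_1:G\to M_1$ and $\tau_2:G\times M_1\times G\to M_2$, put
\begin{equation}\label{eq:tau}
\tau(x,z)=\bigl(\tau_1(z),\tau_2(a,m_1,z)\bigr).
\end{equation}
We also write $\tau_2(x,z)$ for the second component. The {\it symbol} of the cell is $(a-z,\ m-\tau(x,z))$. By \eqref{eq:tau}, for fixed $a$ and $z$ the map $m\mapsto m-\tau(x,z)$ is a bijection of $M$.

\begin{lemma}\label{lem:array}
For every $0<\eta<1$ there is an integer $K\ge32$ for which the following holds. Let $P$ be a prime with $d^K\le P\le d^{K+1}$, and let $G=\F_P^d$. There are
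\begin{itemize}
\item spaces $M_1=\F_P^{d_1}$ and $M_2=\F_P^{d_2}$ with $d_1+d_2\le\eta d$ and $d_2=d^{o(1)}$, and maps $\tau_1,\tau_2$ as above,
\item a set of {\rm good} cells, containing a $1-o(1)$ fraction of all cells, and
\item a coloring of the cells with $16$ colors,
\end{itemize}
with this property. Suppose that $z\ne z'$, that $(x,z)$ and $(x',z')$ have the same symbol, and that $(x,z)$, $(x',z')$, $(x,z')$ are good. Then
\begin{itemize}
\item[\rm(i)] $\tau_2(x,z)\ne\tau_2(x',z')$;
\item[\rm(ii)] the cells $(x,z')$ and $(x',z)$ have different colors.
\end{itemize}
\end{lemma}

Put $N=|G|=P^d$. We identify a {\it word} $f\in G^r$ with the edge $\{(i,f(i)):i\in[r]\}$ on the vertex set $[r]\times G$. In each theorem it suffices to find $\Omega(N^k)$ suitable words for all large $d$ and all $P$ as in Lemma~\ref{lem:array}. Indeed, given a large $n$, take the largest $d$ with $(2d^K)^d\le n/r$. Then $\rho=(n/r)^{1/d}$ lies in $[2d^K,d^{K+1}]$. By the theorem of Baker, Harman and Pintz \cite{BHP}, the interval $[\rho-\rho^{0.525},\rho]$ contains a prime $P$ when $\rho$ is large. For this prime, $(1-o(1))n\le rN\le n$.

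A {\it code of dimension $k+g$} is a set $\K\subseteq G^r$ whose projection to any $k+g$ coordinates is a bijection onto $G^{k+g}$. We always have $g\ge1$. A set of words is a {\it packing} if any two of them agree in at most $k-1$ places. A family of subsets of $\K$ is {\it negligible} if, for each $e$, it has $O(N^{k-1+eg})$ members of size $e$. The last lemma is a routine deletion argument.

\begin{lemma}\label{lem:delete}
Let $\K$ be a code of dimension $k+g$ and $Z$ a finite abelian group. Let $\sigma:\K\to Z$ be a random map and $\K^*\subseteq\K$ a random subset, such that
\begin{itemize}
\item[\rm(a)] $\Pr[f\in\K^*,\ \sigma(f)=0]\ge1/(2|Z|)$ for every $f\in\K$;
\item[\rm(b)] $\Pr[\sigma(f)=\sigma(f')=0]\le|Z|^{-2}$ whenever $f,f'$ agree in exactly $k$ places.
\end{itemize}
Let $\mathcal B$ be a fixed negligible family of sets of size at most $e_0$, where $e_0\ge2$ is a constant. Assume either that $|Z|\le N^{1/(2e_0)}$, or that $g=1$, $|Z|=N$ and $\mathcal B=\emptyset$. Then for some outcome, $\K^*\cap\sigma^{-1}(0)$ contains a packing of size $\Omega(N^k)$ that includes no member of $\mathcal B$.
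\end{lemma}

Below, random elements and random functions are uniformly distributed and mutually independent.

\section{Proofs of the lemmas}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:mid}}

\paragraph{The set $S$.} Note that $J=O(\log d)$. Put
\[
\mu=(\log\log d)^2,\qquad \theta=(\log\log d)^{2/3},\qquad s_j=\sqrt d\,q^j .
\]
For each scale $j\in[J]$ take a homogeneous Poisson process of {\it centers} in $\mathbb R^d$. Let $\N_j(v,\lambda)$ be the set of its centers $c$ with $|v-c|^2\le(d+\lambda)s_j^2$. Choose the intensity so that
\[
\mathbb E|\N_j(v,\lambda)|=\mu(1+\lambda/d)^{d/2}\le\mu e^{\lambda/2}.
\]
Give every center an independent random {\it name} from $[\lceil\log^2d\rceil]$.

For $(h,y)\in H\times Y$ put $u_j(h,y)=h-2(y\bmod q^j)$. This point is within distance $2s_j$ of $h$. Let $S$ consist of the pairs $(h,y)$ such that, for every $j\in[J]$,
\begin{itemize}
\item[(S1)] $|\N_j(h,0)|>\mu e^{-\gamma/8}>|\N_j(h,-\gamma/2)|$;
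\item[(S2)] $\N_j(h,0)\subseteq\N_j(u_j(h,y),\theta)\subseteq\N_j(h,2\theta)$;
\item[(S3)] $\N_j(h,2\theta)$ has at most $2\mu e^\theta$ elements, and their names are distinct.
\end{itemize}

Fix $(h,y)$ and $j$. By the Chernoff bound for Poisson variables, (S1) and the size bound in (S3) fail with probability $e^{-\Omega(\mu)}$. Given the size bound, two names coincide with probability at most $(\log d)^{-2+o(1)}$.

For (S2), rescale so that $s_j=1$. Let $|v-v'|\le2$ and $\lambda\in\{0,\theta\}$. If $|c-v|^2\le d+\lambda$ and $|c-v'|^2>d+\lambda+\theta$, then the component of $c-v$ in the direction $v-v'$ exceeds $\beta=(\theta-4)/4$. The points $c$ with this property lie in a ball of radius $\sqrt{d+\lambda-\beta^2}$. The expected number of centers there is at most $\mu e^{(\theta-\beta^2)/2}=(\log d)^{-\omega(1)}$.

A union bound over $j$ shows that each pair lies in $S$ with probability $1-o(1)$, uniformly. Fix centers and names for which $S$ has probability $1-o(1)$ under the given distribution.

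\paragraph{Lists.} The {\it list} of a pair $(h,y)\in S$ consists of the centers in $\N_j(u_j(h,y),\theta)$ for $j=J,J-1,\dots,1$, in this order. Centers of the same scale are ordered lexicographically. Put $w=\lceil(\log d)^{1.1}\rceil$. By (S2) and (S3), a list has at most $2J\mu e^\theta\le w$ entries. For a center $c$ write $\hat c=\lfloor dc\rfloor\in\mathbb Z^d$.

\begin{claim}\label{cl:list}
Let $h,y,y',\delta$ be as in the lemma. The lists of $(h+\delta,y)$ and $(h-\delta,y')$ have a common initial segment such that
\begin{itemize}
\item[\rm(1)] each center of scale $i$ in the segment lies in $\N_i(h,2\theta)$;
\item[\rm(2)] some center $c$ in the segment satisfies $\ip{\hat c,\delta}\ne0$.
\end{itemize}
\end{claim}

\begin{proof}
Take $j$ as in \eqref{eq:sep}. For $i\ge j$ we have $(y\bmod q^i)-(y'\bmod q^i)=\delta$, and so $u_i(h+\delta,y)=u_i(h-\delta,y')$. Thus the centers of scale at least $j$ form a common initial segment. By (S2), such a center of scale $i$ lies in both $\N_i(h+\delta,2\theta)$ and $\N_i(h-\delta,2\theta)$. Convexity of balls gives (1).

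Suppose that (2) fails. Choose $\delta^*\in\{\delta,-\delta\}$ with $\ip{h,\delta^*}\ge0$, and let $c\in\N_j(h+\delta^*,0)$. By (S2), $c$ belongs to the segment. Hence $\ip{\hat c,\delta}=0$, which gives $|\ip{c,\delta}|\le q^j$. Therefore
\begin{align*}
|h-c|^2&=|h+\delta^*-c|^2-2\ip{h,\delta^*}+2\ip{c,\delta^*}-|\delta|^2\\
&\le ds_j^2+2q^j-\gamma s_j^2\le(d-\gamma/2)s_j^2 .
\end{align*}
So $\N_j(h+\delta^*,0)\subseteq\N_j(h,-\gamma/2)$. This contradicts (S1), applied at $h+\delta^*$ and at $h$.
\end{proof}

The test will approximate a sign attached to the first center with $\ip{\hat c,\delta}\ne0$. This sign is reversed when $\delta$ is replaced by $-\delta$.

\paragraph{The maps $\psi$ and $\phi$.} Let $\mathcal P$ be the set of the first $w$ odd primes. For centers in a list, the integers $\ip{\hat c,\delta}$ have absolute value at most $d^{O(1)}$. A nonzero one has $O(\log d)$ prime factors, so it is divisible by at most half of the primes in $\mathcal P$. For $p\in\mathcal P$ fix an odd function $\sgn_p:\mathbb Z_p\to\{0,\pm1\}$ that vanishes only at $0$.

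Let $T_\ell$ be the Chebyshev polynomial of degree $\ell=\lceil(\log d)^{0.6}\rceil$, and put
\[
Q(x)=T_\ell\Bigl(\frac{3w+1-2x}{3w-1}\Bigr)\Big/T_\ell\Bigl(\frac{3w+1}{3w-1}\Bigr).
\]
Recall that $|T_\ell|\le1$ on $[-1,1]$ and $T_\ell(1+\epsilon)\ge\frac12(1+\sqrt{2\epsilon})^\ell$ for $\epsilon>0$. The denominator is thus at least $\exp(\Omega((\log d)^{0.05}))$, and
\begin{equation}\label{eq:Q}
Q(0)=1,\qquad |Q(x)|\le\frac1{10w^2}\quad\text{for }1\le x\le3w .
\end{equation}

Introduce a variable $\xi_{i,\nu,p,\rho}$ for every scale $i$, name $\nu$, prime $p\in\mathcal P$ and residue $\rho\in\mathbb Z_p$. There are $(\log d)^{O(1)}$ variables. For $h\in H$ define a $0/1$ assignment $\xi(h)$ as follows. The variable $\xi_{i,\nu,p,\rho}$ equals $1$ exactly when some $c\in\N_i(h,2\theta)$ has name $\nu$ and satisfies $\ip{\hat c,h}\equiv\rho\pmod p$. Let $\psi(h)$ be the vector of values at $\xi(h)$ of all monomials of degree at most $\ell+1$. Its length is
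\[
D=(\log d)^{O(\ell)}=d^{o(1)}.
\]

Now let $(v,y)\in S$ have the list $c_1,c_2,\dots$, where $c_n$ has scale $i_n$ and name $\nu_n$. Define linear forms
\begin{gather*}
E_{n,p}=\sum_{\rho\not\equiv\ip{\hat c_n,v}}\xi_{i_n,\nu_n,p,\rho},\qquad
F_{n,p}=\sum_\rho\sgn_p\bigl(\ip{\hat c_n,v}-\rho\bigr)\,\xi_{i_n,\nu_n,p,\rho},\\
W_{n,p}=\frac2w\sum_{n'<n}\sum_{p'\in\mathcal P}E_{n',p'}+\sum_{p'\in\mathcal P,\ p'<p}E_{n,p'},
\end{gather*}
and the polynomial $\Phi_{v,y}=\sum_{n,p}F_{n,p}\,Q(W_{n,p})$. It has degree at most $\ell+1$. Let $\phi(v,y)$ be the coefficient vector of $\frac14\Phi_{v,y}$, so that $\ip{\phi(v,y),\psi(h)}=\frac14\Phi_{v,y}(\xi(h))$. Outside $S$ put $\phi=0$.

\paragraph{Verification.} Let $h,y,y',\delta$ be as in the lemma, and evaluate the forms of $(h+\delta,y)$ at $\xi(h)$. By (S3) at $h$, we have $E_{n,p}\in\{0,1\}$ and $|F_{n,p}|\le1$ for all $n,p$. If $c_n$ is in the segment of Claim~\ref{cl:list}, then part (1) and (S3) give
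\[
F_{n,p}=\sgn_p\ip{\hat c_n,\delta},\qquad E_{n,p}=|F_{n,p}|.
\]
Let $(n_0,p_0)$ be the lexicographically first pair with $p_0\nmid\ip{\hat c_{n_0},\delta}$. By part (2) it exists, and $c_{n_0}$ is in the segment. Put $\varepsilon=\sgn_{p_0}\ip{\hat c_{n_0},\delta}\in\{\pm1\}$.

Earlier pairs have $E_{n,p}=F_{n,p}=0$. Hence they contribute nothing, $W_{n_0,p_0}=0$, and the pair $(n_0,p_0)$ contributes $\varepsilon$. Every later pair has $1\le W_{n,p}\le3w$. For $n=n_0$ the lower bound follows from $E_{n_0,p_0}=1$. For $n>n_0$ it holds because $E_{n_0,p'}=1$ for at least half of the primes $p'$. There are at most $w^2$ pairs, so \eqref{eq:Q} yields
\[
|\Phi_{h+\delta,y}(\xi(h))-\varepsilon|\le\tfrac1{10}.
\]
For $(h-\delta,y')$ the segment and the pair $(n_0,p_0)$ are the same, while $\delta$ changes sign. Thus $|\Phi_{h-\delta,y'}(\xi(h))+\varepsilon|\le\frac1{10}$. Subtracting and dividing by $4$ completes the proof. \qed

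\subsection{Proof of Lemma~\ref{lem:array}}

\noindent Put $K=\lceil32/\eta\rceil$, $q=2^K$ and $\gamma=1/(Kq^2)$. Let $J$ be the largest integer with $q^J\le P/d^3$. For large $d$,
\begin{equation}\label{eq:sizes}
P/q^J+1\le P^{4/K},\qquad 12^J\le P^{4/K}.
\end{equation}

\paragraph{Making pairs separated.} Call two distinct vectors of $\{0,\dots,q-1\}^d$ adjacent if they differ by at least $2$ in fewer than $d/K$ coordinates. Every vector has fewer than $2^d3^dq^{d/K}=12^d$ neighbors. So we can partition the vectors into at most $12^d$ independent classes.

Suppose that $y\ne y'$ in $\{0,\dots,q^J-1\}^d$, and that in each of the $J$ positions their vectors of base-$q$ digits lie in the same class. Then $y,y'$ are separated. Indeed, let $q^{j-1}$ be the highest position in which they differ. Then $\lfloor y/q^j\rfloor=\lfloor y'/q^j\rfloor$, and at least $d/K$ coordinates of $y-y'$ have absolute value at least $q^{j-1}$.

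Represent elements of $\F_P$ by $0,\dots,P-1$. For $z\in G$ let $y_0(z)=z\bmod q^J$. The {\it tag} of $z$ consists of $\lfloor z/q^J\rfloor$ and the classes of the $J$ digit vectors of $y_0(z)$. By \eqref{eq:sizes} there are at most $P^{8d/K}\le P^{\eta d/4}$ tags.

Put $d_1=\lceil\eta d/2\rceil$ and make the same kind of partition in dimension $d_1$. Taking all digit vectors from its largest class gives at least
\[
(q/12)^{Jd_1}\ge P^{(1-8/K)d_1}\ge P^{\eta d/4}
\]
pairwise separated vectors in $\{0,\dots,q^J-1\}^{d_1}$. Assign distinct ones to the tags, and let $y_1(z)$ be the vector assigned to the tag of $z$.

\paragraph{The construction.} Let $\tau_1(z)=y_1(z)$, read in $M_1=\F_P^{d_1}$. For a cell $(x,z)$ put
\[
h_0(x,z)=a+z\in\F_P^d,\qquad h_1(x,z)=m_1+y_1(z)\in\F_P^{d_1}.
\]
For $i=0,1$, apply Lemma~\ref{lem:mid}, with $K+2$ in place of $K$, to the distribution of $(h_i,y_i)$ for uniformly random $a,m_1,z$. This gives $S_i,D_i,\phi_i,\psi_i$. Call a cell good if, for both $i$, we have $(h_i,y_i)\in S_i$ and all coordinates of $h_i$ lie in $[q^J,P-q^J)$. Since $h_i$ is uniformly distributed and $q^J\le P/d^3$, a $1-o(1)$ fraction of the cells are good.

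Let $M_2=\F_P^{D_0}\times\F_P^{D_1}$ and
\[
\tau_2(x,z)=\bigl(\lfloor P\phi_0(h_0,y_0)\rfloor,\ \lfloor P\phi_1(h_1,y_1)\rfloor\bigr)\bmod P .
\]
Write $m_2=(w_0,w_1)$. The color of a cell records, for $i=0,1$, which of the four half-open quarters of $\mathbb R/\mathbb Z$ contains $\ip{w_i,\psi_i(h_i)}/P$.

\paragraph{Verification.} Let $x,x',z,z'$ be as in the lemma. Equality of the symbols gives $a-a'=z-z'$ and $m_1-m_1'=y_1(z)-y_1(z')$. Take $i=1$ if $z,z'$ have different tags. Otherwise take $i=0$, and note that then $z-z'=y_0(z)-y_0(z')$. In both cases $y=y_i(z)$ and $y'=y_i(z')$ are separated. With $\delta=y-y'$ and $h=h_i(x,z')$, we have
\[
h_i(x',z)=h,\qquad h_i(x,z)=h+\delta,\qquad h_i(x',z')=h-\delta
\]
modulo $P$. These identities also hold over the integers, because the coordinates of $h$ lie in $[q^J,P-q^J)$.

Equality of the symbols also gives $m_2-m_2'=\tau_2(x,z)-\tau_2(x',z')$. By Lemma~\ref{lem:mid}, the number $\ip{w_i-w_i',\psi_i(h)}/P$ is therefore within $0.05+D_i/P$ of $1/2$ modulo $1$. In particular $w_i\ne w_i'$, which proves (i). Moreover $\ip{w_i,\psi_i(h)}/P$ and $\ip{w_i',\psi_i(h)}/P$ lie in different quarters, which proves (ii). \qed

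\subsection{Proof of Lemma~\ref{lem:delete}}

\noindent There are $O(N^{k-1+2g})$ pairs of words that agree in more than $k$ places, and none if $g=1$. Add these pairs to $\mathcal B$. Put $\epsilon=2^{-r-2}$, and keep each word of $\K^*\cap\sigma^{-1}(0)$ independently with probability $\epsilon|Z|N^{-g}$.

By (a), the expected number of kept words is at least $\epsilon N^k/2$. By (b), the expected number of kept pairs that agree in exactly $k$ places is at most $2^r\epsilon^2N^k=\epsilon N^k/4$. The expected number of kept members of $\mathcal B$ is $O(N^{k-1}|Z|^{e_0})=o(N^k)$ under the first assumption, and zero under the second. Deleting a word from each such pair and each such member leaves $\Omega(N^k)$ words in expectation. \qed

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

\noindent Let $r=2k-1$ with $k\ge3$. Apply Lemma~\ref{lem:array} with $\eta=3^{-r}/2$. Let $\K$ be the set of polynomials of degree at most $k$ with coefficients in $G$, evaluated at $1,\dots,r$. This is a code of dimension $k+1$. Write $\lead(f)\in G$ for the coefficient of degree $k$, which may be zero.

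\paragraph{Patterns.} A {\it pattern} is a partition $\iota=(X,U,W)$ of $[r]$ into sets of size at most $k-1$, with $|U|\ge2$ in the case $|X|=k-1$. All three sets are nonempty. Fix $b=b_\iota\in W$. Define a space $\Pi_\iota$ of polynomials over $\F_P$ of degree at most $k$ as follows.
\begin{itemize}
\item If $|X|=k-1$, it consists of all those that vanish on $X$.
\item If $|X|\le k-2$, it consists of those that vanish on $X$ and have the form $p+p'$, where $\deg p\le k-1$, $p$ vanishes on $U$, and $p'$ vanishes on $W$.
\end{itemize}
A member of $\Pi_\iota$ that vanishes on $U$ is zero. In the first case this is because $|X\cup U|\ge k+1$. In the second case $p'$ vanishes on $U\cup W$, which has at least $k+1$ elements, so $p'=0$. Then $p$ vanishes on $X\cup U$, which has at least $k$ elements, so $p=0$.

Hence there are linear combinations $\lambda_\iota(f)$ and $\mu_\iota(f)$ of the values $f(i)$, $i\in U$, such that
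\begin{equation}\label{eq:forms}
\lambda_\iota(\Delta)=\Delta(b),\qquad\mu_\iota(\Delta)=\lead(\Delta)\qquad\text{for all }\Delta\in\Pi_\iota .
\end{equation}
We apply these forms to polynomials over $G$ coordinatewise.

\paragraph{The construction.} Let $F=\bigoplus_\iota M$, with one summand for each pattern. Its dimension is at most $d/2$, so we can write $G=F\oplus F\oplus F'$. Give $F$ the structure of a field extension of $\F_P$.

Choose a random linear map $\kappa:G\to G$ and random $a_0,z_0,c\in G$ and $m_0\in M$. Let $\kappa_\iota:G\to M$ be the component of $\kappa$ in the summand $\iota$ of the first copy of $F$. For $f\in\K$ define
\begin{gather*}
\cell_\iota(f)=\Bigl(\bigl(\lambda_\iota(f)+a_0,\ \kappa_\iota\mu_\iota(f)+m_0\bigr),\ f(b)+z_0\Bigr),\\
\vartheta(f)=\bigl(\tau(\cell_\iota(f))\bigr)_\iota\in F,\qquad T(f)=\bigl(\vartheta(f),\vartheta(f)^2,0\bigr)\in G,\\
\sigma(f)=\kappa\lead(f)-T(f)-c .
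\end{gather*}
If $\kappa$ is invertible, let $\K^*$ consist of the words all of whose cells are good. Otherwise let $\K^*=\emptyset$.

We check the hypotheses of Lemma~\ref{lem:delete} with $Z=G$. The map $\kappa$ is invertible with probability $1-O(1/P)$, and each cell of a fixed word is uniformly distributed. As $c$ is independent of these, (a) holds.

For (b), let $f,f'$ agree in exactly $k$ places. Then $v=\lead(f-f')\ne0$. Because of the shift $c$, it suffices to show that
\[
\Pr[\kappa v=T(f)-T(f')]=1/N .
\]
Fix $a_0,z_0,m_0$. This determines the coordinates of $T(f)$ and $T(f')$ that hold values of $\tau_1$. Expose the corresponding rows of the matrix $\kappa$. They determine the entries $m_1$ of all the cells, and hence, by \eqref{eq:tau}, all of $T(f)$ and $T(f')$. Then expose the remaining rows. Each row must satisfy one nontrivial linear equation, whose right side is known before the row is exposed. So the probability is $P^{-d}$, as required.

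We obtain a packing $\HH\subseteq\K^*$ of size $\Omega(N^k)$ on which $\sigma$ vanishes. At the cost of a factor $16^{3^r}$, we may assume that for each $\iota$ the color of $\cell_\iota(f)$ is the same for all $f\in\HH$.

\paragraph{The hypergraph $\HH$ is $2$-cancellative.} Suppose that $A,A',B,C\in\HH$ are distinct and $B\triangle C\subseteq A\cup A'$. Let $X$ be the set of places where $B$ and $C$ agree. The other places split into two sets $U,W$ such that
\begin{equation}\label{eq:swap}
A=B,\ A'=C\ \text{ on }U,\qquad A=C,\ A'=B\ \text{ on }W .
\end{equation}
As $\HH$ is a packing, $X,U,W$ have size at most $k-1$. Exchanging $A$ with $A'$ exchanges $U$ with $W$. We claim that, after such an exchange if necessary, $\iota=(X,U,W)$ is a pattern and every coordinate of $\Delta=B-C$ lies in $\Pi_\iota$.

If $|X|=k-1$, then $|U|+|W|=k\ge3$. So we may assume that $|U|\ge2$, and the claim holds. This is where $k\ge3$ is needed.

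If $|X|\le k-2$, then $A+A'-B-C$ has at least $k+1$ zeros and so vanishes. Since $\sigma=0$ on $\HH$, we get $T(A)+T(A')=T(B)+T(C)$. In a field of odd characteristic, an unordered pair is determined by its sum and its sum of squares. So we may assume that $\vartheta(A)=\vartheta(B)$. As $\kappa$ is invertible, $\lead(A)=\lead(B)$. Now $\Delta=(B-A)+(A-C)$ is a decomposition of the required form.

Write $\cell_\iota(B)=(x,z)$ and $\cell_\iota(C)=(x',z')$. Then $z\ne z'$, because $b\notin X$. By \eqref{eq:forms} and $\sigma(B)=\sigma(C)$,
\[
a-a'=z-z',\qquad m-m'=\kappa_\iota\lead(\Delta)=\tau(x,z)-\tau(x',z').
\]
So these two cells have the same symbol. By \eqref{eq:swap}, $\cell_\iota(A)=(x,z')$ and $\cell_\iota(A')=(x',z)$. All four cells are good and have the same color. This contradicts Lemma~\ref{lem:array}(ii). \qed

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

\noindent By monotonicity in $r$, it suffices to treat $r=t(k-1)+1$ with $k\ge16t$. Put $g=\lceil(k+2t-2)/3\rceil$. Then
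\begin{equation}\label{eq:g}
3g\ge k+2t-2,\qquad 2t\le g\le k/2-2t .
\end{equation}

Choose linear forms $L_1,\dots,L_r$ on $\F_P^{k+g}$. Let $V$ be the space of all linear forms, and let $V_I$ be the span of $\{L_i:i\in I\}$. We require that any $k+g$ of the forms are independent, and that
\begin{equation}\label{eq:span}
(V_U\cap V_{U'})+V_X=V
\end{equation}
whenever $|U|=|U'|=k-1$, $|X|\ge k-2t+2$ and $X\cap(U\cup U')=\emptyset$. Random forms have these properties with probability $1-O(1/P)$. Indeed, the intersection in \eqref{eq:span} has dimension at least $k-2-g$, it does not depend on the forms indexed by $X$, and $(k-2-g)+|X|\ge k+g$ by \eqref{eq:g}.

Let $\K=\{(L_1v,\dots,L_rv):v\in G^{k+g}\}$. This is a code of dimension $k+g$. A form in $V_I$ can be evaluated on a word $f$, and its value depends only on $f|_I$.

\subsection{Configurations with a small intersection}

\noindent Suppose that distinct words $A_1,\dots,A_{2t-2},B,C$ of a packing satisfy $B\triangle C\subseteq\bigcup_sA_s$. Let $X$ be the set where $B$ and $C$ agree, and put $\ell=k-|X|\ge1$. There are two partitions $(U_s)$ and $(W_s)$ of $[r]\setminus X$, possibly with empty parts, such that $A_s=B$ on $U_s$ and $A_s=C$ on $W_s$. The sets $U_s,W_s$ are disjoint and have size at most $k-1$.

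Put $x_s=|U_s|+|W_s|-k$, and call $s$ {\it essential} if $x_s\ge0$. We have $\sum_s(x_s+1)=2(r-|X|)-(2t-2)(k-1)=2\ell$. Hence
\begin{equation}\label{eq:excess}
\sum_{s\text{ essential}}(x_s+1)\ge2\ell,\qquad\sum_{s\text{ essential}}x_s\ge2\ell-2t+2 .
\end{equation}

\begin{claim}\label{cl:neg}
The sets $\{B,C\}\cup\{A_s:s\text{ essential}\}$ that arise with $\ell\ge2t-1$ form a negligible family $\mathcal B$.
\end{claim}

\begin{proof}
Fix $X$ and the two partitions. Number the essential indices from $1$ so that $x_1\ge x_2\ge\cdots$, and consider only these indices. Put $x_2=0$ if there is just one. Let $\Sigma=\sum_{s\ge2}\min(x_s,g)$. Write the number of sets in question as $N^{k+eg+E}$, where $e$ is their size. We must show that $E\le-1$.

Choosing the words in the order $B,C,A_1,A_2,\dots$ gives
\begin{equation}\label{eq:E1}
E\le\ell-\min(x_1,g)-\Sigma .
\end{equation}
In the order $A_1,B,C,A_2,\dots$, there are $N^{k+g-|U_1|}$ choices for $B$ and at most $N^{\max(g+\ell-|W_1|,0)}$ for $C$. As $|U_1|\ge x_1+1$, this gives
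\begin{equation}\label{eq:E2}
E\le\max(\ell,\ k-1-g)-x_1-\Sigma .
\end{equation}

If $x_1\le g$, then \eqref{eq:excess} and \eqref{eq:E1} give $E\le2t-2-\ell\le-1$. Let $x_1>g$. If $\ell<g$ or $\Sigma\ge2g$, then \eqref{eq:E1} again suffices, since $\ell\le k<3g$. So assume that $\ell\ge g$ and $\Sigma<2g$. Then $x_s<g$ for $s\ge3$, and
\[
x_1+\Sigma\ge2\ell-2t+2-\max(x_2-g,0).
\]
If $x_2\le\ell$, the right side is at least $\ell+g-2t+2>\ell$. Otherwise $x_1>\ell$. In both cases $x_1+\Sigma>\ell$. We also have $x_1+\Sigma\ge2g-2t+2$: this is clear if $x_2\ge g$, and follows from the last display otherwise. By \eqref{eq:g}, $2g-2t+2\ge k-g$. Now \eqref{eq:E2} gives $E\le-1$.
\end{proof}

\subsection{The construction}

\noindent In this section a {\it pattern} is any tuple $\iota=(X,U,U',b)$, with $X,U,U'\subseteq[r]$ and $b\in[r]$, that satisfies \eqref{eq:span}. Let $\Lambda_\iota(f)$ list the values on $f$ of a basis of $V_U\cap V_{U'}$. It is determined by $f|_U$, and also by $f|_{U'}$. By \eqref{eq:span}, $f$ is determined by $\Lambda_\iota(f)$ and $f|_X$, and there is $\lambda_\iota\in V_U\cap V_{U'}$ with $\lambda_\iota-L_b\in V_X$.

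Apply Lemma~\ref{lem:array} with a sufficiently small $\eta=\eta(r,t)$. The map $\sigma$ has three kinds of components.

First, choose random $a_0,z_0\in G$ and random $M$-valued functions $\alpha_\iota,\beta_\iota$. Put
\begin{gather*}
\cell_\iota(f)=\Bigl(\bigl(\lambda_\iota(f)+a_0,\ \alpha_\iota(\Lambda_\iota(f))\bigr),\ f(b)+z_0\Bigr),\\
\sigma^1_\iota(f)=\alpha_\iota(\Lambda_\iota(f))-\tau(\cell_\iota(f))-\beta_\iota(f|_X).
\end{gather*}
If two words agree on $X$ and $\sigma^1_\iota$ vanishes on both, then their cells have the same symbol.

Second, let $\lab(f)=(\tau_2(\cell_\iota(f)))_\iota$, a vector over $\F_P$ of length $d^{o(1)}$. For each $(k+1)$-set $I\subseteq[r]$ and each $i\in I$, choose a random function $\zeta_{I,i}$ from $G$ to the space of these vectors. Put
\[
\sigma^2_I(f)=\sum_{i\in I}\zeta_{I,i}(f(i))-\lab(f).
\]

Third, let $\zeta_i(v)=(\zeta_{I,i}(v))_{I\ni i}$. This tuple takes at most $\exp(d^{o(1)})$ values. Fix in advance an encoding of the possible values by vectors in $\{\pm1\}^{d_3}$ with pairwise Hamming distances in $[d_3/4,3d_3/4]$. By the Chernoff bound this is possible with $d_3=d^{o(1)}$. Let $\omega_i(v)$ encode $\zeta_i(v)$. Choose random $\F_P^{d_3}$-valued functions $\alpha'_\iota,\beta'_\iota$, and put
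\[
\sigma^3_\iota(f)=\alpha'_\iota(\Lambda_\iota(f))-\lfloor P/(2d_3)\rfloor\,\omega_b(f(b))-\beta'_\iota(f|_X).
\]

Let $\sigma$ consist of all these components. If $\eta$ is small enough, its range has size at most $N^{1/(4t)}$. Let $\K^*$ consist of the words all of whose cells are good. Each cell of a fixed word is uniformly distributed. Given these cells, the functions $\beta_\iota,\zeta_{I,i},\beta'_\iota$ make $\sigma(f)$ uniform. So (a) of Lemma~\ref{lem:delete} holds.

For (b), let $f,f'$ agree in exactly $k$ places. Fix $a_0,z_0$, and expose the components in the order above. We claim that each takes independent uniform values at $f$ and $f'$, given the earlier choices. For $\sigma_I^2$ this is because the words differ somewhere in $I$. For $\sigma^1_\iota$ and $\sigma^3_\iota$ it is because $f|_X\ne f'|_X$ or $\Lambda_\iota(f)\ne\Lambda_\iota(f')$. In the latter case we also use that $m\mapsto m-\tau(x,z)$ is a bijection.

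Lemma~\ref{lem:delete} with $e_0=2t$ gives a packing $\HH\subseteq\K^*\cap\sigma^{-1}(0)$ of size $\Omega(N^k)$ with no member of $\mathcal B$. At the cost of a constant factor we may assume that, for each pattern, the following are the same for all $f\in\HH$:
\begin{itemize}
\item the color of $\cell_\iota(f)$;
\item the fifth of $\mathbb R/\mathbb Z$ that contains $\ip{\alpha'_\iota(\Lambda_\iota(f)),\omega_b(f(b))}/P$.
\end{itemize}

\subsection{Configurations with a large intersection}

\begin{claim}\label{cl:vertex}
Let $\iota=(X,U,U,b)$ be a pattern and $A,B,C\in\HH$. If $B=C$ on $X$, $A=B$ on $U$, and $A(b)=C(b)$, then $\zeta_b(B(b))=\zeta_b(C(b))$.
\end{claim}

\begin{proof}
Put $\omega=\omega_b(B(b))$ and $\omega'=\omega_b(C(b))$. We have $\Lambda_\iota(A)=\Lambda_\iota(B)$ and $\sigma^3_\iota(B)=\sigma^3_\iota(C)$. So the points of $\mathbb R/\mathbb Z$ attached to $A$ and to $C$ differ by
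\[
\frac{\lfloor P/(2d_3)\rfloor}{P}\ip{\omega-\omega',\omega'}=-(1+o(1))\frac{\operatorname{dist}(\omega,\omega')}{d_3}.
\]
If $\omega\ne\omega'$, this is at distance at least $1/4-o(1)$ from every integer. Then the two points lie in different fifths, a contradiction.
\end{proof}

Suppose that $\HH$ is not $2(t-1)$-cancellative, and use the notation of \eqref{eq:excess}. By the choice of $\mathcal B$ we have $\ell\le2t-2$. For essential $s$, the larger of $U_s,W_s$ has size at least $k/2\ge g+\ell$. Its forms, together with those of $X$, therefore span $V$.

Let $R$ be the union of the sets $W_s$ over the essential $s$ with $|U_s|\ge|W_s|$. Let $R'$ be the union of the sets $U_s$ over the other essential $s$. By \eqref{eq:excess},
\begin{equation}\label{eq:R}
|R|+|R'|=\sum_{s\text{ essential}}\min(|U_s|,|W_s|)\ge\sum_{s\text{ essential}}(x_s+1)\ge2\ell .
\end{equation}

\paragraph{Case 1: $|R\cup R'|\ge\ell+1$.} Claim~\ref{cl:vertex} gives $\zeta_b(B(b))=\zeta_b(C(b))$ for all $b\in R$. With $B$ and $C$ exchanged, it gives the same for $b\in R'$. Take a $(k+1)$-set $I\subseteq X\cup R\cup R'$. From $\sigma^2_I(B)=\sigma^2_I(C)$ we get $\lab(B)=\lab(C)$.

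Suppose that there is some $b\in R$, coming from $W_s$; the case $b\in R'$ is symmetric. For the pattern $(X,U_s,U_s,b)$, the cells $(x,z)$ of $B$ and $(x',z')$ of $C$ have the same symbol, and $z\ne z'$. The cell of $A_s$ is $(x,z')$. By Lemma~\ref{lem:array}(i), $\lab(B)\ne\lab(C)$, a contradiction.

\paragraph{Case 2: $|R\cup R'|\le\ell$.} Then $R=R'\ne\emptyset$, and equality holds throughout \eqref{eq:R}. So $\max(|U_s|,|W_s|)=k-1$ for every essential $s$. Take $b\in R$. There are $s,s'$ with $b\in W_s\cap U_{s'}$ and $|U_s|=|W_{s'}|=k-1$. By the choice of the forms, $(X,U_s,W_{s'},b)$ is a pattern. The corresponding cells $(x,z)$ of $B$ and $(x',z')$ of $C$ have the same symbol, and $z\ne z'$. The cells of $A_s$ and $A_{s'}$ are $(x,z')$ and $(x',z)$. This contradicts Lemma~\ref{lem:array}(ii). \qed

\section{Proof of Theorem~\ref{thm:uf}}\label{sec:uf}

\noindent Let $r=2k-1$ with $k\ge6$, and let
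\[
\K=\Bigl\{f\in G^r:\ \sum_if(i)=\sum_i i\,f(i)=0\Bigr\}.
\]
This is a code of dimension $r-2$, so $g=k-3$. Families of $4$, $5$ and $6$ words are negligible if they have
\begin{equation}\label{eq:targets}
O(N^{5k-13}),\qquad O(N^{6k-16}),\qquad O(N^{7k-19})
\end{equation}
members, respectively.

In a packing, no edge is covered by two others. So if two distinct families of at most three edges have the same union, then both have exactly three edges. Together they contain four, five or six edges.

\begin{claim}\label{cl:56}
The configurations with five or six edges that can occur in a packing form a negligible family.
\end{claim}

\begin{proof}
Fix which words agree in which places. Suppose that there are $e$ edges and $v$ vertices. Call a place {\it full} if it contains three vertices. No place contains more. If $z$ places are not full, then $v\le6k-3-z$.

The values at the vertices satisfy $2e$ linear equations. There are at most $N^{v-\rho}$ solutions, where $\rho$ is the rank of this system. Any three edges can be ordered so that they bring at least $2$, $2$ and $1$ new vertices, so $\rho\ge5$. Moreover, $2e-\rho$ is the dimension of the space of dependencies. A dependency assigns to each edge $E$ a polynomial $p_E$ of degree at most one, such that for every vertex, in place $i$ say, the values $p_E(i)$ of the edges through it sum to zero.

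Suppose first that the two families are $\{D,A_1,A_2\}$ and $\{D,B_1,B_2\}$. The edge $A_1$ has a vertex outside $B_1\cup B_2$. In that place $A_1=D$, while $A_2=B_1=B_2$ is the only other vertex. The same applies to $A_2,B_1,B_2$. This gives four distinct special places, so $z\ge4$. If $z\ge8$, then $v-\rho\le6k-16$.

Otherwise there are at least four full places. In each of them $D$ is alone, and $\{A_1,A_2\}$ is matched with $\{B_1,B_2\}$. One of the two matchings occurs twice. After renaming, every dependency therefore has $p_D=0$, $p_{B_1}=-p_{A_1}$ and $p_{B_2}=-p_{A_2}$. The special places now give two roots of each of $p_{A_1},p_{A_2}$. So $\rho=10$ and $v-\rho\le6k-17$.

Next suppose that the families $\{A_1,A_2,A_3\}$ and $\{B_1,B_2,B_3\}$ are disjoint. If $z\le k-3$, there are at least $k+2$ full places, and each matches the two families. Join $A_i$ to $B_j$ if they are matched at least twice. No pair is matched more than $k-1$ times. So this bipartite graph has minimum degree at least two, and it is connected. Joined edges satisfy $p_{B_j}=-p_{A_i}$. Hence $\rho\ge10$ and $v-\rho\le6k-13$.

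Finally let $z\ge k-2\ge4$. If $A_3$ has two vertices outside $A_1\cup A_2$, then $\rho\ge6$, and again $v-\rho\le6k-13$. Otherwise $v\le2r+1$ and $v-\rho\le4k-6$. Both bounds are at most $7k-19$, as $k\ge6$.
\end{proof}

A configuration with four edges has the form \eqref{eq:swap}, where we may assume that $|U|\ge|W|$. Put $j=|X|$, so $1\le j\le k-1$. There are $N^{r-2}$ choices for $B$, then $N^{r-2-j}$ for $C$, and at most $N^{\max(j-2,0)}$ for each of $A,A'$. The total is at most $N^{4k-7}$ if $j=1$, and at most $N^{4k+j-10}$ if $j\ge2$. By \eqref{eq:targets}, the configurations with $j\le k-3$ are negligible. So are those with $j\ge k-2$, $|W|\ge2$ and
\begin{equation}\label{eq:extra}
\sum_{i\in W}i^\epsilon\bigl(B(i)-C(i)\bigr)=0\qquad(\epsilon=0,1),
\end{equation}
because these equations leave only $N^{(|U|-2)+(|W|-2)}=N^{r-4-j}$ choices for $C$. Let $\mathcal B$ consist of these two kinds of configurations and those in Claim~\ref{cl:56}.

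A {\it pattern} is now a tuple $\iota=(X,U,W,\epsilon)$, where $X,U,W$ partition $[r]$, $|X|\in\{k-2,k-1\}$, $|U|\ge|W|\ge1$ and $\epsilon\in\{0,1\}$. Apply Lemma~\ref{lem:array} with $\eta=3^{-r}/24$. Choose random $a_0,z_0\in G$ and random $M$-valued functions $\alpha_\iota,\beta_\iota$, and put
\begin{gather*}
\cell_\iota(f)=\Bigl(\Bigl(a_0-\sum_{i\in U}i^\epsilon f(i),\ \alpha_\iota(f|_U)\Bigr),\ z_0+\sum_{i\in W}i^\epsilon f(i)\Bigr),\\
\sigma_\iota(f)=\alpha_\iota(f|_U)-\tau(\cell_\iota(f))-\beta_\iota(f|_X).
\end{gather*}
Let $\sigma=(\sigma_\iota)_\iota$, and let $\K^*$ consist of the words all of whose cells are good. We have $|W|\le(k+1)/2\le k-2$, so $|X\cup U|\ge k+1$. Thus two words that agree in exactly $k$ places differ on $X$ or on $U$. Conditions (a) and (b) of Lemma~\ref{lem:delete} follow as for $\sigma^1$ in Section~\ref{sec:general}.

That lemma, with $e_0=6$, gives a packing $\HH\subseteq\K^*\cap\sigma^{-1}(0)$ of size $\Omega(N^k)$ with no member of $\mathcal B$. As before, we may assume that each $\cell_\iota$ has constant color on $\HH$.

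If $\HH$ is not $3$-union-free, then it contains a configuration \eqref{eq:swap} with $|X|\ge k-2$ and $|U|\ge|W|$. Let $\epsilon\in\{0,1\}$ and $\iota=(X,U,W,\epsilon)$. By the equations of $\K$ and $\sigma_\iota=0$, the cells $(x,z)$ of $B$ and $(x',z')$ of $C$ have the same symbol. The cells of $A$ and $A'$ are $(x,z')$ and $(x',z)$. Lemma~\ref{lem:array}(ii) forces $z=z'$, so \eqref{eq:extra} holds. If $|W|=1$, this says that $B$ and $C$ agree on $W$, contrary to the definition of $X$. If $|W|\ge2$, the configuration belongs to $\mathcal B$. Both are impossible. \qed

\section{Concluding remarks}\label{sec:end}

\noindent Theorem~\ref{thm:two} settles the order of $C_2(n,r)$ for every $r\ge4$. We do not settle $r=3$, which is the $(7,4)$-problem. The array in Lemma~\ref{lem:array} has $N$ columns and up to $N^{1+\eta}$ rows. For $k\ge3$ a row can be stored in two or more vertices of an edge. For $k=2$ it would have to fit into one.

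For $t\ge3$, Theorem~\ref{thm:general} leaves finitely many uniformities, and we have not optimized the bound $16t^2$. It is natural to ask whether $C_{2(t-1)}(n,t(k-1)+1)=\Theta(n^k)$ for all $t\ge2$ and $k\ge3$. Similarly, Theorem~\ref{thm:uf} does not cover $U_3(n,r)$ for $r\in\{3,5,7,9\}$.

Finally, the constants in our lower bounds are very small. We do not know whether $C_2(n,2k-1)/n^k$ converges.

{\small
\begin{thebibliography}{99}
\bibitem{AMS} N. Alon, A. Moitra and B. Sudakov. Nearly complete graphs decomposable into large induced matchings and their applications. {\it J. Eur. Math. Soc.} 15 (2013), 1575--1596.
\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz. The difference between consecutive primes, II. {\it Proc. London Math. Soc.} 83 (2001), 532--562.
\bibitem{Behrend} F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. {\it Proc. Nat. Acad. Sci. USA} 32 (1946), 331--332.
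\bibitem{CCGGP} M. Charikar, C. Chekuri, A. Goel, S. Guha and S. Plotkin. Approximating a finite metric by a small number of tree metrics. In {\it Proc. 39th FOCS}, 1998, 379--388.
\bibitem{FLNRRS} E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld and A. Samorodnitsky. Monotonicity testing over general poset domains. In {\it Proc. 34th STOC}, 2002, 474--483.
\bibitem{FF} P. Frankl and Z. F\"uredi. Colored packing of sets. {\it Ann. Discrete Math.} 34 (1987), 165--177.
\bibitem{Furedi} Z. F\"uredi. 2-cancellative hypergraphs and codes. {\it Combin. Probab. Comput.} 21 (2012), 159--177.
\bibitem{KS} J. K\"orner and B. Sinaimeri. On cancellative set families. {\it Combin. Probab. Comput.} 16 (2007), 767--773.
\bibitem{LSZ} M. Liu, C. Shangguan and C. Zhang. Asymptotically sharp bounds for cancellative and union-free hypergraphs. arXiv:2411.07908, 2024.
\bibitem{LSZ-uf} M. Liu, C. Shangguan and C. Zhang. Sharp asymptotic bounds for uniform union-free hypergraphs. arXiv:2605.11949, 2026.
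\bibitem{LSZ-canc} M. Liu, C. Shangguan and C. Zhang. Extremal problems for cancellative and locally thin hypergraphs. arXiv:2609.08858, 2026.
\bibitem{NS} N. Nisan and M. Szegedy. On the degree of Boolean functions as real polynomials. {\it Comput. Complexity} 4 (1994), 301--313.
\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi. Triple systems with no six points carrying three triangles. In {\it Combinatorics (Keszthely, 1976)}, Vol. II, North-Holland, 1978, 939--945.
\bibitem{ST} C. Shangguan and I. Tamo. New Tur\'an exponents for two extremal hypergraph problems. {\it SIAM J. Discrete Math.} 34 (2020), 2338--2345.
\end{thebibliography}}

\end{document}
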